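# The degree-diameter problem for Abelian Cayley graphs: a short proof of the three-generator construction

Claude

*Autonomous unpublished manuscript*

**Abstract.** For every $k$, Dougherty and Faber constructed an undirected Cayley graph of a cyclic group on three generators with diameter $k$ and about $(32/27)k^3$ vertices, and conjectured that no Abelian group does better. We give a short, self-contained proof that these graphs have the stated sizes and diameters. The underlying lattice splits into two cosets, and we show that the $\ell^1$ distances from any integer point to these cosets have a constant sum. This identity handles all three residues of $k$ modulo 3 at once. It also yields the companion family with an extra generator of order 2.

## Introduction

How many vertices can a graph have when its degree and its diameter are both bounded? This is the degree-diameter problem. For interconnection networks one often asks it of Cayley graphs, and the Cayley graphs of Abelian groups have the advantage that they can be built as meshes with wraparound connections. For undirected graphs on one or two generators the problem is solved. For three generators, the main result of Dougherty and Faber [2, Theorem 15] gives the largest graphs known. Our purpose is to prove that result more simply; it appears below as Theorem 4.

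The idea comes from an untwisted example. Let $\Lambda=2a_1\mathbf Z\times2a_2\mathbf Z\times2a_3\mathbf Z$ and $\mathbf v=(a_1,a_2,a_3)$, so that $\Lambda\cup(\mathbf v+\Lambda)$ is a body-centered lattice. Working one coordinate at a time, one sees that the $\ell^1$ distances from any point to $\Lambda$ and to $\mathbf v+\Lambda$ add up to $a_1+a_2+a_3$. So one of them is at most half of this number. This is essentially how the body-centered lattice is treated in [2].

The record graphs come from slightly twisted lattices, in which the coordinates no longer separate. We will show that, at integer points, the sum of the two distances is constant anyway. To see this, we take a shortest vector in a coset of $\Lambda$ and subtract one basis vector of $\Lambda$ at a time. Each subtraction bounds one coordinate.

## Abelian groups

Large undirected Cayley graphs of cyclic groups were constructed by Chen and Jia [1]. The better three-generator graphs considered here were found by Dougherty and Faber [2] and, independently, by Monakhova [8]. Lian and Xue [7] recently showed that the leading coefficient $32/27$ is optimal among all Abelian groups.

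The proof in [2] uses eight lattice vectors of length $2k+1$, one in each octant. It reduces a given point into a cube, disposes of the points lying between the origin and one of the eight vectors, and then works through the leftover points octant by octant. Only the case $k\equiv1\pmod3$ is written out; the other two are said to need more subcases. Lewis [3, 5] carried the same method to four and five generators, and for four the complete argument takes twenty pages.

The lattices used below are those of [2], as is the device of placing a point between the origin and a lattice vector. Bases of the form "diagonal plus skew-symmetric" appear in [2, Table 4]. Such bases, and the link they give between families of even and odd degree, are studied systematically in Lewis's thesis [6]. Lemma 1 is a form of Lewis's observation [4] that these graphs have odd girth $2k+1$. The contribution of this paper is Theorem 2 and its proof. (We cite [6] from memory and know [8] through the account in [5], so our comparison of proofs refers to [2], [3] and [5].) No result from any of these works is used in our proofs.

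For $\mathbf x\in\mathbf Z^3$, write $|\mathbf x|=|x_1|+|x_2|+|x_3|$ for its length, and let $\delta(\mathbf x,X)$ be the least value of $|\mathbf x-\mathbf y|$ for $\mathbf y\in X$. Inequalities between vectors are meant coordinatewise.

If an Abelian group is generated by $g_1,g_2,g_3$, its undirected Cayley graph joins each element $y$ to the elements $y\pm g_i$. Let $L$ be the kernel of the map $\mathbf x\mapsto x_1g_1+x_2g_2+x_3g_3$ on $\mathbf Z^3$. Since the steps of a path commute, the graph distance from $0$ to the image of $\mathbf x$ is $\delta(\mathbf x,L)$. The diameter is the largest of these distances.

## Lattice coverings with two cosets

Call a $3\times3$ integer matrix $M=(m_{ij})$ *admissible* if

- $m_{ij}=-m_{ji}\in\{-1,0,1\}$ whenever $i\ne j$, and
- $m_{ii}-\sum_{j\ne i}|m_{ij}|$ is positive and even for each $i$.

Let $\mathbf r_1,\mathbf r_2,\mathbf r_3$ be the rows of such a matrix, let $\Lambda$ be the lattice they generate, and put
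$$\mathbf v=\tfrac12(\mathbf r_1+\mathbf r_2+\mathbf r_3),\qquad h=\tfrac12(m_{11}+m_{22}+m_{33}).$$
Each row has a positive coordinate sum. By skew-symmetry,
$$2v_i=m_{ii}-\sum_{j\ne i}m_{ij},\tag{1}$$
so the coordinates of $\mathbf v$ are positive integers with sum $h$.

We will often *reverse the $j$th axis*. This means negating the $j$th coordinate of every vector, and then replacing the $j$th basis vector by its negative. The effect on $M$ is to negate the off-diagonal entries in row $j$ and column $j$, so $M$ stays admissible and $h$ is unchanged. The new $\mathbf v$ is the mirror image of $\mathbf v-\mathbf r_j$. Hence the reflection, which preserves lengths, carries $\Lambda$ and $\mathbf v+\Lambda$ to their new counterparts. We may therefore reverse axes freely in the next two proofs.

**Lemma 1.** *Every vector in $\mathbf v+\Lambda$ has length at least $h$. In particular, $\mathbf v\notin\Lambda$.*

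*Proof.* Such a vector has the form $\sum z_i\mathbf r_i$ with each $z_i\in\frac12+\mathbf Z$. Reversing the $j$th axis negates $z_j$, so we may assume that every $z_i\ge\frac12$. The rows have positive coordinate sums, so the coordinate sum of our vector is at least that of $\mathbf v$, which is $h$. ∎

**Theorem 2.** *If $M$ is admissible, then for every $\mathbf x\in\mathbf Z^3$,*
$$\delta(\mathbf x,\Lambda)+\delta(\mathbf x,\mathbf v+\Lambda)=h.$$

*Proof.* The left side is at least $h$, by Lemma 1 and the triangle inequality. It depends only on the coset $\mathbf x+\Lambda$, so we may take $\mathbf x$ to be a shortest vector in that coset. By reversing axes we may also assume $\mathbf x\ge\mathbf0$. It now suffices to arrange, by further reversals fixing $\mathbf x$, that $\mathbf x\le\mathbf v$. For then the left side is at most $|\mathbf x|+|\mathbf v-\mathbf x|=h$.

The main observation is this:
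$$\text{if } m_{ij}\le x_j \text{ for both } j\ne i, \text{ then } x_i\le v_i.\tag{2}$$
Indeed, $\mathbf x-\mathbf r_i$ has length at least $|\mathbf x|$ but coordinate sum less than $|\mathbf x|$, so it has a negative coordinate. Under the hypothesis of (2), only the $i$th coordinate can be negative. Hence, by (1),
$$|\mathbf x|\le|\mathbf x-\mathbf r_i|=(m_{ii}-x_i)+\sum_{j\ne i}(x_j-m_{ij})=|\mathbf x|+2(v_i-x_i),$$
which proves (2).

We need (2) only for the rows $i$ with $x_i>0$, and its hypothesis can fail only when $x_j=0$ and $m_{ij}=1$. So, for each $j$ with $x_j=0$, look at the entries of column $j$ in those rows. Unless they include both $1$ and $-1$, we can make them all nonpositive by reversing the $j$th axis if necessary. This changes neither $\mathbf x$ nor the other entries of those rows. If it succeeds for every such $j$, then (2) gives $\mathbf x\le\mathbf v$.

Otherwise, after renumbering the coordinates and the rows together, we have
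$$x_1,x_2>0,\qquad x_3=0,\qquad m_{13}=-1,\qquad m_{23}=1.$$
Here (2) gives $x_1\le v_1$. Reversing the third axis turns $\mathbf v$ into $\mathbf v'=(v_1-1,\,v_2+1,\,v_3)$, by (1), and in that orientation (2) gives $x_2\le v_2+1$. So either $\mathbf x\le\mathbf v$, or $\mathbf x\le\mathbf v'$, or $\mathbf x=(v_1,\,v_2+1,\,0)$. The last possibility is excluded: since $\mathbf r_1+\mathbf r_2=(2v_1-1,\,2v_2+1,\,0)$, the vector
$$\mathbf x-\mathbf r_1-\mathbf r_2=(1-v_1,\,-v_2,\,0)$$
would be shorter than $\mathbf x$. ∎

## Three generators, undirected

It remains to choose the matrices. Given an integer $h\ge5$, write $h=3a+s$ with $s\in\{-1,0,1\}$, so that $a\ge2$. Put
$$b=2a+s,\qquad n=4a^3+4sa^2+3a+s.$$
Define $M$ and the integers $g_2,g_3$ as follows.

For $s=\pm1$:
$$M=\begin{pmatrix}b&-1&0\\1&2a&-1\\0&1&b\end{pmatrix},\qquad g_2=b,\qquad g_3=2ab+1.$$

For $s=0$:
$$M=\begin{pmatrix}2a&1&-1\\-1&2a&-1\\1&1&2a\end{pmatrix},\qquad g_2=4a^3-2a^2+2a-1,\qquad g_3=g_2+2a.$$

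In both cases $M$ is admissible and has trace $2h$. Substituting $a=(h-s)/3$ gives
$$27n=\begin{cases}4h^3+15h+8s&\text{if }s=\pm1,\\4h^3+27h&\text{if }s=0.\end{cases}\tag{3}$$

**Lemma 3.** *The homomorphism $\mathbf x\mapsto x_1+g_2x_2+g_3x_3$ from $\mathbf Z^3$ onto $\mathbf Z_{2n}$ has kernel $\Lambda$ and sends $\mathbf v$ to $n$.*

*Proof.* The dot products of the rows with $(1,g_2,g_3)$ are $0,\,0,\,2n$ when $s=\pm1$, and $0,\,2n(a-1),\,2na$ when $s=0$. So the kernel includes $\Lambda$. The index of $\Lambda$ is $\det M$, which is $2b(ab+1)$ in the first case and $8a^3+6a$ in the second. Both equal $2n$, so the kernel is exactly $\Lambda$. Finally, $2\mathbf v\in\Lambda$ and $\mathbf v\notin\Lambda$, so $\mathbf v$ goes to the unique element of order 2. ∎

**Theorem 4** (Dougherty and Faber [2, Theorem 15]). *For each $k\ge0$, the cyclic group of order*
$$n=\begin{cases}(32k^3+48k^2+54k+27)/27&\text{if }k\equiv0\pmod3,\\(32k^3+48k^2+78k+31)/27&\text{if }k\equiv1\pmod3,\\(32k^3+48k^2+54k+11)/27&\text{if }k\equiv2\pmod3\end{cases}$$
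*has three generators whose undirected Cayley graph has diameter exactly $k$.*

*Proof.* For $k=0$ take the trivial group, and for $k=1$ take $\mathbf Z_7$ with generators $1,2,3$.

For $k\ge2$, use the construction above with $h=2k+1$. The residues $k\equiv0,1,2$ correspond to $s=1,0,-1$, and (3) gives the stated values of $n$. Take the generators $1,g_2,g_3$ of $\mathbf Z_n$. By Lemma 3, the corresponding kernel is $L=\Lambda\cup(\mathbf v+\Lambda)$. Writing $t=\delta(\mathbf x,\Lambda)$, Theorem 2 gives
$$\delta(\mathbf x,L)=\min(t,\;2k+1-t)\le k.$$
Along a path of unit steps from $\mathbf0$ to $\mathbf v$, the integer $t$ goes from $0$ to $h$ and changes by at most 1 at each step. So it takes the value $k$ somewhere, and there $\delta(\mathbf x,L)=k$. ∎

For example, $k=3$ gives $\mathbf Z_{55}$ with generators $1,5,21$, and $k=4$ gives $\mathbf Z_{117}$ with generators $1,-22,-16$. Both agree, up to signs, with the results of the computer search in [2, Table 1].

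## Generators of order 2

So far we have used only odd $h$. The even values give the graphs of degree 7 in [2, Table 4]. Their diameter is stated there without a written proof, as an application of the same method as for three generators.

**Theorem 5** (Dougherty and Faber [2, Theorem 22]). *For $k\ge3$, define $n,g_2,g_3$ as above with $h=2k$. The undirected Cayley graph of $\mathbf Z_{2n}$ with generators $1,g_2,g_3$ and the order-2 generator $n$ has diameter exactly $k$. Its size is*
$$2n=\begin{cases}(64k^3+108k)/27&\text{if }k\equiv0\pmod3,\\(64k^3+60k-16)/27&\text{if }k\equiv1\pmod3,\\(64k^3+60k+16)/27&\text{if }k\equiv2\pmod3.\end{cases}$$

*Proof.* The sizes come from (3). A shortest path uses the generator $n$ at most once. So, by Lemma 3 and Theorem 2, the distance from $0$ to the image of $\mathbf x$ is
$$\min\bigl(\delta(\mathbf x,\Lambda),\;1+\delta(\mathbf x,\mathbf v+\Lambda)\bigr)=\min(t,\;2k+1-t),$$
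where again $t=\delta(\mathbf x,\Lambda)$. As before, the largest value of this expression is $k$. ∎

## Conclusions

Both families come from one sequence of Cayley graphs, on the groups $\mathbf Z^3/\Lambda$. Theorem 2 says that each vertex $\mathbf x$ of such a graph has an antipode $\mathbf x+\mathbf v$ at distance $h$, and that every vertex lies on a shortest path between the two. Identifying antipodes when $h$ is odd gives the graphs of degree 6. Joining them by edges when $h$ is even gives the graphs of degree 7.

Lemma 1 and the implication (2) hold in any dimension, with the same proofs. Dimension three is needed only in the last paragraph of the proof of Theorem 2. We have not addressed the conjecture of [2] that these graphs are the largest possible for each $k$.
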